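\documentclass[twoside,12pt,reqno]{amsart}
\usepackage{bbm}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\numberwithin{equation}{section}

\def\bar{\overline}
\def\sub{\subseteq}
\def\iso{\cong}
\def\epsilon{\varepsilon}
\def\kk{{\mathbbm k}}
\def\bp{\text{\boldmath$p$}}
\def\Tab{\operatorname{Tab}}
\def\Wh{\operatorname{Wh}}
\def\col{\operatorname{col}}
\def\row{\operatorname{row}}
\def\tr{\operatorname{tr}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\GL{\mathrm{GL}}
\def\b{\mathfrak b}
\def\g{{\mathfrak g}}
\def\gl{\mathfrak{gl}}
\def\h{\mathfrak h}
\def\n{\mathfrak n}
\def\p{\mathfrak p}
\def\sl{\mathfrak{sl}}
\def\t{\mathfrak t}

\title{\boldmath An elementary classification of minimal dimensional
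modules for $\gl_N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\chi$ be a nilpotent $p$-character of $\g = \gl_N(\kk)$, with $\kk$
algebraically closed of characteristic $p>0$, and let $2d_\chi$ be the
dimension of its coadjoint orbit. Goodwin and Topley proved that the
$U_\chi(\g)$-modules of dimension $p^{d_\chi}$ are labelled by column
connected tableaux, and hence are parabolically induced. We give a short
proof of their theorem, valid for all $p$ and $N$, which uses neither finite
$W$-algebras nor Yangians. The column connected condition is obtained from
a divisibility between minimal polynomials of the Casimir operator on the
tensor product with the natural module. The Kac--Weisfeiler bound is not
assumed, but is recovered in the course of the proof.
\end{abstract}

\maketitle

\section{Introduction}

Let $\g := \gl_N(\kk)$ be the Lie algebra of $G := \GL_N(\kk)$, where the
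field $\kk$ is algebraically closed and has characteristic $p>0$. Each
$\chi \in \g^*$ determines a reduced enveloping algebra $U_\chi(\g)$, which
is obtained from $U(\g)$ by imposing the relations
$x^p - x^{[p]} = \chi(x)^p$ for $x \in \g$; here $x^{[p]}$ is the matrix
$p$th power. Every simple $\g$-module is a module for one of these algebras.
All modules in this paper are finite dimensional.

Put $d_\chi := \frac12 \dim (G \cdot \chi)$. The dimension of every
$U_\chi(\g)$-module is a multiple of $p^{d_\chi}$. This is a case of the
conjecture of Kac--Weisfeiler \cite{KW}, which was settled by
Friedlander--Parshall \cite{FPind} for $\sl_N(\kk)$ with $p \nmid N$, and by
Premet \cite{PrKW,PrST} for reductive groups under mild hypotheses. A
$U_\chi(\g)$-module of dimension exactly $p^{d_\chi}$ is called
{\em minimal dimensional}. For $\gl_N(\kk)$ these modules were classified by
Goodwin--Topley in \cite{GTmin}, and our purpose is to give an elementary
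proof of their classification. As there, we take $\chi$ to be nilpotent; the
general case reduces to this one by \cite[Section~3]{FPmod}.

The statement needs some notation, for which we follow \cite{GTmin}. Fix a
partition $\bp = (p_1 \le \dots \le p_n)$ of $N$ and a {\em pyramid} $\pi$
for $\bp$. Thus $\pi$ consists of $n$ unbroken rows of boxes, of lengths
$p_1,\dots,p_n$ from top to bottom, and each box outside the bottom row
rests on another box. The boxes are numbered $1,\dots,N$ from left to right
along successive rows, beginning at the top. Box $i$ lies in row $\row(i)$,
counted from the top, and column $\col(i)$, counted from the left. In terms
of the matrix units $e_{i,j}$ we set
$$
e := \sum_{\row(i) = \row(i+1)} e_{i,i+1}
\qquad \text{and} \qquad \chi(x) := \tr(ex) \quad (x \in \g).
$$

Write $\Tab_{\F_p}(\pi)$ for the set of fillings $A$ of $\pi$ by elements of
$\F_p$, and $a_i$ for the entry of $A$ in box $i$. Two such tableaux are
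{\em row equivalent} if they differ by permutations within rows. We call $A$
{\em column connected} if $a_i = a_j+1$ for every box $i$ resting on a
box $j$.

Let $\t \sub \b$ be the subalgebras of diagonal and of upper triangular
matrices, and let $\epsilon_1,\dots,\epsilon_N \in \t^*$ be dual to
$e_{1,1},\dots,e_{N,N}$. Set $\lambda_A := \sum_i a_i\epsilon_i$ and
$\rho := -\sum_i i\epsilon_i$, and let $\kk_A$ be the 1-dimensional
$U_0(\b)$-module of weight $\lambda_A - \rho$. The baby Verma module
$Z_\chi(A) := U_\chi(\g) \otimes_{U_0(\b)} \kk_A$ has a unique simple
quotient $L_\chi(A)$, and all simple $U_\chi(\g)$-modules arise in this way,
see \S\ref{ss:hw}. The classification is then the following result,
which is \cite[Theorem~1.1]{GTmin}.

\begin{Theorem} \label{T:main}
Let $\pi$ be any pyramid, let $\chi$ be as above and let
$A \in \Tab_{\F_p}(\pi)$. Then $\dim L_\chi(A) = p^{d_\chi}$ if and only if
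the row equivalence class of $A$ contains a column connected tableau.
\end{Theorem}

Let $\p$ be the parabolic subalgebra spanned by the $e_{i,j}$ with
$\col(i) \le \col(j)$. In \S\ref{ss:induced} we recall the 1-dimensional
$U_0(\p)$-module $\bar\kk_A$ attached to a column connected tableau $A$. Our
proof also yields \cite[Corollary~1.2]{GTmin}, the modular counterpart of
M{\oe}glin's theorem \cite{Moe}.

\begin{Corollary} \label{C:moeglin}
Every minimal dimensional $U_\chi(\g)$-module is isomorphic to
$U_\chi(\g) \otimes_{U_0(\p)} \bar\kk_A$ with $A \in \Tab_{\F_p}(\pi)$
column connected.
\end{Corollary}

The difficult part of Theorem~\ref{T:main} is the ``only if'' part. In
\cite{GTmin} it is translated by Premet's equivalence into a question about
1-dimensional modules for the modular finite $W$-algebra of \cite{GTmod}.
That algebra is identified with a truncated shifted Yangian, by means of
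PBW theorems and reduction modulo $p$ from Brundan--Kleshchev \cite{BK}. Its
1-dimensional modules are then found using calculations of Premet
\cite{PrCQ} and Brundan \cite{BrM}, and finally their $p$-characters are
determined. More recently Goodwin--Topley--Westaway \cite{GTW} have proved
versions of Corollary~\ref{C:moeglin} in other types, by methods which they
note can also be applied to $\GL_N$. Their approach rests on a parabolic
induction functor for finite $W$-algebras and on the geometry of the
varieties of 1-dimensional modules.

Our argument works directly with $L = L_\chi(A)$, and has three steps. In
Section~\ref{S:dim} we attach to any $U_\chi(\g)$-module $M$ a space
$\Wh(M)$ of Whittaker functionals, and show by counting Jordan blocks that
$\dim M = p^{d_\chi} \dim \Wh(M)$. In Section~\ref{S:casimir} we consider
the Casimir operator $\Omega$ on $\kk^N \otimes L$, and calculate one matrix
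coefficient of $(u-\Omega)^{-1}$ for each row of $\pi$. In
Section~\ref{S:minimal} we suppose that $L$ is minimal dimensional, so that
$\dim \Wh(\kk^N \otimes L) = N$. This forces the $r$th of these coefficients
to be $1/m_r(u)$, where $m_r$ is the minimal polynomial of $\Omega$ at a
certain functional. A root vector carries the functional for row $r+1$ to the
one for row $r$, so $m_r$ divides $m_{r+1}$, and this is precisely the column
connected condition. Beyond linear algebra we use only the PBW theorem,
Engel's theorem and the basic facts on baby Verma modules in \S\ref{ss:hw}.

We close the introduction by recording the origins of the tools. The
dimension formula is a variant of one due to Premet \cite{PrST}, for a
different nilpotent subalgebra. Our choice of subalgebra, and the order in
which we treat its root vectors, are modelled on the derivatives of
Bernstein--Zelevinsky \cite{BZ}. The diagonal case of the recursion in
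Section~\ref{S:casimir} is the classical calculation of Perelomov--Popov
\cite{PP}. Protsak \cite{Pro} used such a recursion for the resolvent to find
minimal polynomials of simple highest weight modules over $\C$, and corner
entries of a resolvent underlie the Lax operators of De~Sole--Kac--Valeri
\cite{DKV}. For the ``if'' part we use the induced modules of \cite{FPind}
and the highest weight vector found in \cite[Theorem~2.2]{GTmin}, but a
degree argument replaces the commutator calculations made there.

\section{Preliminaries} \label{S:prelims}

\subsection{Pyramids and tableaux} \label{ss:pyramids}

The first and last boxes of row $r$ are
$$
b_r := p_1 + \dots + p_{r-1} + 1 \qquad \text{and} \qquad
c_r := p_1 + \dots + p_r.
$$
We have $\chi(e_{i,i-1}) = 1$ for $i \notin \{b_1,\dots,b_n\}$, and $\chi$
is zero on all other matrix units. In particular $\chi$ vanishes on $\b$ and
on $\p$.

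The Jordan blocks of $e$ have sizes $p_1,\dots,p_n$, so its centralizer has
dimension $\sum_{r,s} \min(p_r,p_s)$. This sum is equal to
$N + 2\sum_r (b_r-1)$. It also counts the ordered pairs of boxes sharing a
column, so it is the dimension of a Levi factor of $\p$. Therefore
\begin{equation} \label{e:dchi}
d_\chi = \binom{N}{2} - \sum_{r=1}^n (b_r-1) = \dim \g/\p.
\end{equation}

For $A \in \Tab_{\F_p}(\pi)$ we define the row polynomials
$$
P_r(u) := \prod_{\row(i) = r} (u-a_i) \in \kk[u].
$$
Then $A$ is row equivalent to a column connected tableau if and only if
\begin{equation} \label{e:divides}
P_r(u) \text{ divides } P_{r+1}(u-1) \quad \text{for } 1 \le r < n.
\end{equation}
Indeed, \eqref{e:divides} says that for each $a \in \F_p$ the entry $a-1$
occurs in row $r+1$ at least as often as $a$ occurs in row $r$. This is
exactly what is needed to reorder rows $2,\dots,n$ in turn so that $a-1$
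lies beneath each entry $a$ of the preceding row.

\subsection{Highest weight vectors and functionals} \label{ss:hw}

A {\em highest weight vector} is a nonzero $\t$-weight vector killed by all
$e_{i,j}$ with $i<j$. Since $\chi$ has standard Levi form, the following
standard facts are available, see \cite[Section~3]{FPdef} or
\cite[Section~10]{Ja}.
\begin{itemize}
\item[(a)] Each $Z_\chi(A)$ has a unique simple quotient $L_\chi(A)$. Thus a
simple $U_\chi(\g)$-module with a highest weight vector of weight
$\lambda_A-\rho$ is isomorphic to $L_\chi(A)$.
\item[(b)] Every simple $U_\chi(\g)$-module is isomorphic to some
$L_\chi(A)$.
\item[(c)] If $A$ and $A'$ are row equivalent, then
$L_\chi(A) \iso L_\chi(A')$.
\end{itemize}

If $M$ is a $U_\chi(\g)$-module, then operators on $M$ act on $M^*$ from the
right by composition; we write $\xi x$ for $\xi \circ x$.

Let $\n^-$ be the subalgebra of strictly lower triangular matrices. Then
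$\chi$ vanishes on $[\n^-,\n^-]$ and on $x^{[p]}$ for $x \in \n^-$, and
$(x-\chi(x))^p = x^{[p]}$ in $U_\chi(\g)$. Hence the elements $x-\chi(x)$ for
$x \in \n^-$ form a Lie algebra of nilpotent elements of $U_\chi(\g)$. By
Engel's theorem there is a nonzero $\phi \in L_\chi(A)^*$ such that
\begin{equation} \label{e:phi}
\phi\, e_{i,j} = \chi(e_{i,j})\, \phi \quad \text{for all } i > j.
\end{equation}
Let $v_+ \in L_\chi(A)$ be a highest weight vector of weight
$\lambda_A - \rho$. As $L_\chi(A) = U(\n^-)v_+$ we have $\phi(v_+) \ne 0$,
and we scale $\phi$ so that $\phi(v_+) = 1$.

\subsection{Parabolically induced modules} \label{ss:induced}

Let $\sigma(i)$ be the number that box $i$ receives when the boxes are
counted down successive columns, beginning on the left, and put
$\bar\rho := -\sum_i \sigma(i)\epsilon_i$. If $A \in \Tab_{\F_p}(\pi)$ is
column connected, then $a_i + \sigma(i) \in \F_p$ depends only on $\col(i)$.
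So there is a 1-dimensional $U_0(\p)$-module $\bar\kk_A$ of weight
$\lambda_A - \bar\rho$, on which the $e_{i,j} \in \p$ with $i \ne j$ act as
zero. By \eqref{e:dchi} the induced module
$$
N_\chi(A) := U_\chi(\g) \otimes_{U_0(\p)} \bar\kk_A
$$
has dimension $p^{d_\chi}$.

\begin{Lemma} \label{L:induced}
For column connected $A \in \Tab_{\F_p}(\pi)$, the module $N_\chi(A)$ has a
highest weight vector of weight $\lambda_A - \rho$.
\end{Lemma}

\begin{proof}
Let $I := \{(i,j) \mid i<j,\ \col(i) > \col(j)\}$, which indexes the matrix
units lying in $\b$ but not in $\p$. By the PBW theorem the $\b$-module
$Y := U_0(\b) \otimes_{U_0(\b \cap \p)} \bar\kk_A$ embeds in $N_\chi(A)$, and
has a basis of ordered monomials
$\prod_{(i,j) \in I} e_{i,j}^{s_{i,j}} \otimes 1$ with $0 \le s_{i,j} < p$.
Grade $U_0(\b)$ by $\deg e_{i,j} = j-i$. Elements of $\b \cap \p$ of positive
degree kill $\bar\kk_A$, so $Y$ is a graded module. The basis vector
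$v := \prod_{(i,j) \in I} e_{i,j}^{p-1} \otimes 1$ has the largest degree
occurring in $Y$, and is therefore killed by every $e_{i,j}$ with $i<j$.

The weight of $v$ is $\lambda_A - \bar\rho - \gamma$, where
$\gamma := \sum_{(i,j) \in I} (\epsilon_i - \epsilon_j)$. Since $I$ is the set
of inversions of $\sigma$, the coefficient of $\epsilon_i$ in $\gamma$ is
$$
|\{j>i \mid \sigma(j) < \sigma(i)\}| - |\{j<i \mid \sigma(j) > \sigma(i)\}|
= \sigma(i) - i.
$$
Thus $\bar\rho + \gamma = \rho$, as required.
\end{proof}

\section{A dimension formula for $U_\chi(\g)$-modules} \label{S:dim}

Let
$$
S := \{(i,j) \mid 1 \le j < i \le N,\ i \notin \{b_1,\dots,b_n\}\},
$$
so that $|S| = d_\chi$ by \eqref{e:dchi}. For a $U_\chi(\g)$-module $M$ we
define
$$
\Wh(M) := \{\xi \in M^* \mid \xi\, e_{i,j} = \chi(e_{i,j})\, \xi
\text{ for all } (i,j) \in S\}.
$$

\begin{Proposition} \label{P:dim}
For every $U_\chi(\g)$-module $M$ we have $\dim M = p^{d_\chi} \dim \Wh(M)$.
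In particular, minimal dimensional modules are simple.
\end{Proposition}

\begin{proof}
Order $S$ so that the first coordinates weakly decrease, and impose the
conditions defining $\Wh(M)$ one at a time. It is enough to show that each of
them divides the dimension by $p$. So fix $(i,j) \in S$, and let
$X \sub M^*$ be the subspace defined by the conditions for the pairs before
$(i,j)$. Put
$$
x := e_{i,j} - \chi(e_{i,j}), \qquad y := e_{j,i-1}, \qquad z := e_{i,i-1}.
$$
We must show that the kernel of $x$ on $X$ has dimension $(\dim X)/p$.

First we check that $X$ is stable under $e_{g,h}$ whenever $g \in \{i,j\}$
and $h<i$, so that it is stable under $x$, $y$ and $z$. Let $(k,l) \in S$
come before $(i,j)$. Then $k \ge i > h$, so
$[e_{k,l},e_{g,h}] = \delta_{l,g}\, e_{k,h}$. If $k=i$, then
$l \notin \{i,j\}$ and this commutator is zero. If $k>i$, then $(k,h) \in S$
comes before $(i,j)$, and $\chi(e_{k,h}) = 0$ because $h<k-1$; so
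$Xe_{k,h} = 0$. In both cases $\xi e_{g,h} e_{k,l} = \xi e_{k,l} e_{g,h}
= \chi(e_{k,l})\, \xi e_{g,h}$ for $\xi \in X$, as claimed.

In $U_\chi(\g)$ we have
$$
[x,y] = z, \qquad [x,z] = 0, \qquad x^p = 0, \qquad z^p = 1,
$$
and hence $[x^s,y] = s x^{s-1} z$. Let $\xi \in X$ with $\xi x = 0$, and
suppose that $\xi = \eta x^{s-1}$ with $\eta \in X$ and $1 \le s < p$. Then
$s\, \xi z = \eta [x^s,y] = -\eta y x^s$, which gives
$$
\xi = -s^{-1} \eta\, y z^{p-1} x^s \in Xx^s.
$$
Starting from $s=1$, we deduce that the kernel of $x$ on $X$ lies in
$Xx^{p-1}$. So all Jordan blocks of $x$ on $X$ have size $p$, and the kernel
has the required dimension.
\end{proof}

\section{The Casimir operator on $V \otimes L_\chi(A)$} \label{S:casimir}

In this section $A \in \Tab_{\F_p}(\pi)$ is arbitrary, $L := L_\chi(A)$, and
$v_+$ and $\phi$ are as in \S\ref{ss:hw}. Let $V = \kk^N$ be the natural
module, with standard basis $v_1,\dots,v_N$ and dual basis
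$v_1^*,\dots,v_N^*$. As $V$ is restricted, $V \otimes L$ is a
$U_\chi(\g)$-module. The operator
$$
\Omega := \sum_{j,k=1}^N e_{k,j} \otimes e_{j,k}
$$
on $V \otimes L$ commutes with the action of $\g$, by invariance of the trace
form. We define
$$
w_j := v_j \otimes v_+ \in V \otimes L \qquad \text{and} \qquad
\phi_i := v_i^* \otimes \phi \in (V \otimes L)^*,
$$
so that $\phi_i(w_j) = \delta_{i,j}$.

We need two identities. The first is immediate from \eqref{e:phi}:
\begin{equation} \label{e:phii}
\phi_i\, e_{j,k} = \chi(e_{j,k})\, \phi_i + \delta_{i,j}\, \phi_k
\quad \text{for } j > k.
\end{equation}
For the second, consider $\Omega w_j = \sum_k v_k \otimes e_{j,k} v_+$. The
$k$th summand is zero for $k>j$, is $(a_j+j)w_j$ for $k=j$, and is
$e_{j,k}w_k - w_j$ for $k<j$. Therefore
\begin{equation} \label{e:Omega}
\Omega w_j = (a_j+1) w_j + \sum_{k<j} e_{j,k} w_k.
\end{equation}

After extending scalars to $\kk(u)$ the operator $u-\Omega$ is invertible, and
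we set
$$
R_{i,j} := \phi_i\big((u-\Omega)^{-1} w_j\big) \in \kk(u).
$$

\begin{Lemma} \label{L:corner}
For $1 \le r \le n$ we have
$$
R_{b_r,c_r} = \frac{P_1(u) \cdots P_{r-1}(u)}
{P_1(u-1) \cdots P_{r-1}(u-1)\, P_r(u-1)}.
$$
\end{Lemma}

\begin{proof}
By \eqref{e:Omega} we have
$(u-1-a_j) w_j = (u-\Omega) w_j + \sum_{k<j} e_{j,k} w_k$. Apply
$\phi_i (u-\Omega)^{-1}$, move $e_{j,k}$ past $(u-\Omega)^{-1}$ and use
\eqref{e:phii}. This gives
\begin{equation} \label{e:recursion}
(u-1-a_j) R_{i,j} = \chi(e_{j,j-1}) R_{i,j-1} + \delta_{i,j} T_j,
\quad \text{where } T_j := 1 + \sum_{k<j} R_{k,k};
\end{equation}
for $j=1$ the first term on the right is absent.

Induction on $j$ shows that $R_{i,j} = 0$ for $j<i$. Taking $j=i$ then gives
$R_{i,i} = T_i/(u-1-a_i)$. Consequently
$T_{i+1} = T_i + R_{i,i} = T_i\,(u-a_i)/(u-1-a_i)$, and so
$$
T_{b_r} = \prod_{i<b_r} \frac{u-a_i}{u-1-a_i}
= \prod_{s<r} \frac{P_s(u)}{P_s(u-1)}.
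$$
Finally, for $b_r < j \le c_r$ equation \eqref{e:recursion} reads
$R_{b_r,j} = R_{b_r,j-1}/(u-1-a_j)$. Hence
$R_{b_r,c_r} = T_{b_r}/P_r(u-1)$.
\end{proof}

\section{Classification of minimal dimensional $U_\chi(\g)$-modules}
\label{S:minimal}

It remains to combine Proposition~\ref{P:dim} with Lemmas~\ref{L:induced}
and~\ref{L:corner}.

\begin{proof}[Proof of Theorem~\ref{T:main}]
Suppose first that $A$ is column connected. The module $N_\chi(A)$ has
dimension $p^{d_\chi}$, so it is simple by Proposition~\ref{P:dim}. Now
Lemma~\ref{L:induced} and \S\ref{ss:hw}(a) give
\begin{equation} \label{e:LisN}
L_\chi(A) \iso N_\chi(A).
\end{equation}
Together with \S\ref{ss:hw}(c), this proves the ``if'' part.

Conversely, let $A$ be any tableau for which $L = L_\chi(A)$ has dimension
$p^{d_\chi}$, and keep the notation of Section~\ref{S:casimir}. By
Proposition~\ref{P:dim} we have
$$
\Wh(L) = \kk\phi \qquad \text{and} \qquad \dim \Wh(V \otimes L) = N.
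$$
For $1 \le r \le n$, let $m_r \in \kk[u]$ be the monic generator of the ideal
$\{f \mid \phi_{b_r} f(\Omega) = 0\}$. Thus the cyclic subspace
$C_r := \phi_{b_r} \kk[\Omega]$ has dimension $\deg m_r$. We establish three
claims about these polynomials.

\smallskip
\noindent
{\bf Claim 1.} $\deg m_1 + \dots + \deg m_n \le N$.

\noindent
No pair in $S$ has first coordinate $b_r$, so
$\phi_{b_r} \in \Wh(V \otimes L)$ by \eqref{e:phii}. Since $\Omega$ commutes
with $\g$, we get $C_r \sub \Wh(V \otimes L)$. It therefore suffices to show
that the sum of the $C_r$ is direct.

For $1 \le s \le n$ let $h_s := \sum_{\row(i) = s} e_{i,i}$. The commutator
$[h_s,e_{i,j}]$ is a multiple of $e_{i,j}$, and is zero if
$\chi(e_{i,j}) \ne 0$. It follows that $h_s$ preserves $\Wh(L) = \kk\phi$,
say $\phi h_s = \mu_s \phi$. Then $h_s$ acts on $\phi_{b_r}$, and so on all of
$C_r$, by the scalar $\mu_s + \delta_{r,s}$. Thus $C_1,\dots,C_n$ lie in
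distinct simultaneous eigenspaces of $h_1,\dots,h_n$, and the claim follows.

\smallskip
\noindent
{\bf Claim 2.} $m_r R_{b_r,c_r} = 1$ for $1 \le r \le n$.

\noindent
As $\phi_{b_r} m_r(\Omega) = 0$, we have
$$
m_r(u) R_{b_r,c_r}
= \phi_{b_r}\left( \frac{m_r(u) - m_r(\Omega)}{u-\Omega}\, w_{c_r} \right),
$$
which is a polynomial in $u$. By Lemma~\ref{L:corner} it is monic of degree
$\deg m_r - p_r$. These degrees are nonnegative, while by Claim~1 their sum is
at most $N - \sum_r p_r = 0$. So all of them are zero, which proves the claim.

\smallskip
\noindent
{\bf Claim 3.} $m_r$ divides $m_{r+1}$ for $1 \le r < n$.

\noindent
We have $\chi(e_{b_{r+1},b_r}) = 0$, so \eqref{e:phii} gives
$\phi_{b_r} = \phi_{b_{r+1}} e_{b_{r+1},b_r}$. Since $\Omega$ commutes with
$\g$, we obtain
$\phi_{b_r} m_{r+1}(\Omega) = \phi_{b_{r+1}} m_{r+1}(\Omega)\,
e_{b_{r+1},b_r} = 0$, as required.

\smallskip

By Claim~2 and Lemma~\ref{L:corner} we have
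$$
\frac{m_{r+1}(u)}{m_r(u)} = \frac{R_{b_r,c_r}}{R_{b_{r+1},c_{r+1}}}
= \frac{P_{r+1}(u-1)}{P_r(u)},
$$
and by Claim~3 this is a polynomial. Hence \eqref{e:divides} holds, and $A$
is row equivalent to a column connected tableau.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:moeglin}]
A minimal dimensional module is simple, so by \S\ref{ss:hw}(b) it is
isomorphic to some $L_\chi(A)$. By Theorem~\ref{T:main} and
\S\ref{ss:hw}(c) we may take $A$ to be column connected, and then
\eqref{e:LisN} applies.
\end{proof}

\begin{Remark}
The proof also shows how a column connected tableau $A$ is reflected in the
module $L_\chi(A)$. After cancellation in Lemma~\ref{L:corner} we find that
$m_r(u) = \prod_i (u-1-a_i)$, where $i$ runs over the top boxes of the columns
meeting row $r$. So the chain $m_1 \mid m_2 \mid \dots \mid m_n$ records the
top entries of the columns of each height.
\end{Remark}

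\end{document}
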